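\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proofend}{\hspace*{\fill} $\Box$\\}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ni{\noindent}

\begin{document}

\title{The size of the set of aperiodic energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a displaceable family of energy levels, almost every level carries a
contractible closed orbit. We prove two results on the exceptional levels.

\medskip
\begin{itemize}
\item
In closed or convex aspherical manifolds, the $\delta$-neighbourhood of
the set of exceptional energies has measure $O(1/\log(1/\delta))$. The
constant is bounded by a dimensional multiple of the displacement energy
times the growth rate of the linearized flow.

\smallskip
\item
The exceptional set can be uncountable. In every dimension $2n \ge 6$ there
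is a smooth displaceable family of regular levels in which a Cantor set of
levels has no closed orbit at all. No subpolynomial bound holds for the
covering numbers of such sets.
\end{itemize}

\medskip
\ni
The first result combines an action selector with a quantitative Sard
theorem. The second comes from a family of plane curves whose area is
maximal only at singular curves.
\end{abstract}

\maketitle

\section{Results}

\ni
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. We assume that
$M$ is closed with $\omega(\pi_2(M))=\lambda\ZZ$, $\lambda>0$, or that
$\omega$ vanishes on $\pi_2(M)$ and $M$ is closed or convex in the sense of
\cite{FS2}. In the second case we set $\lambda=\infty$. Examples are
$\RR^{2n}$, cotangent bundles and linear symplectic tori.

Let $H \colon M\to\RR$ be a $C^\infty$ function with flow $\varphi^t$. We fix
an interval $I=[a,b]$ in the interior of a compact interval $I'$ of regular
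values. We assume that $\{H\le \max I'\}$ is a compact subset of
$M\setminus\partial M$ with displacement energy $e<\lambda$. Periodic
orbits may be multiply covered. Set
\[
K_T=\left\{c\in I \mid H^{-1}(c) \text{ has no contractible orbit of
period} \le T\right\}
\]
and $K=\bigcap_T K_T$. For $A\subset I$ we write $N_\delta(A)$ for the
$\delta$-neighbourhood of $A$ in $I$, and $|A|$ for its Lebesgue measure.

Hofer and Zehnder \cite{HZ1} showed that for $M=\RR^{2n}$ the set $K$ has
empty interior, and Frauenfelder and Schlenk \cite{FS1} extended this to
displaceable hypersurfaces. The almost existence theorem says that $|K|=0$,
see Struwe \cite{St} and Hofer--Zehnder \cite{HZ2} for $\RR^{2n}$ and Schlenk
\cite{Sch} for displaceable levels. On the other hand, $K$ need not be empty
\cite{G1,He,GG}, even for smooth functions on $\RR^4$ \cite{GMPR}. How large
it can be is asked in \cite{G2,GG}. We give an upper bound, and we construct
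uncountable examples.

Fix a Riemannian metric, and let
\[
L_T=\max\left\{\|D\varphi^t(z)\| \mid H(z)\in I',\ |t|\le T\right\},
\qquad
\Lambda=\lim_{T\to\infty}\tfrac1T\log L_T .
\]

\begin{theorem}\label{t:bound}
There is a constant $C$, depending on $H$, $I$, $I'$ and the geometry of $M$,
such that for all $T\ge1$ and $0<\delta\le1$,
\[
|N_\delta(K_T)|\ \le\ \frac eT+C\,(TL_T)^{9n}\,\delta^{1/2}.
\]
\end{theorem}

The first term is the one that appears in Struwe's monotonicity argument.
The point of the theorem is that it also bounds a neighbourhood of $K_T$ of
explicit size.

\bigskip
\ni
{\bf 1. A rate in the almost existence theorem}

\begin{corollary}\label{c:log}
In the above setting,
\[
\limsup_{\delta\to0}\ |N_\delta(K)|\,\log\frac1\delta\ \le\ 18\,n\,\Lambda\,e .
\]
If $L_T=O(T^s)$ for some $s\ge0$, then the upper box dimension of $K$ is at
most $1-\frac{1}{2+18n(1+s)}$.
\end{corollary}

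The corollary applies to every compact interval of regular values of a
smooth proper function $H\colon\RR^{2n}\to[0,\infty[$. It shows that $K$ has
finite Hausdorff measure for the gauge $\delta\log(1/\delta)$. It also
excludes some countable sets. For instance, $K$ cannot contain a tail of the
sequence $c+(\log k)^{-1/2}$.

\bigskip
\ni
{\bf 2. Magnetic flows}

\smallskip
\ni
Let $Q$ be a closed Riemannian manifold with an exact magnetic field
$d\beta\neq0$. The motion of a charge is the Hamiltonian flow of
$H_1=\frac12|p-\beta|^2$ on $T^*Q$. Following \cite{FS1}, let $d$ be the
supremum of the energies $c$ for which $\{H_1+\frac12p_\theta^2\le c\}$ is
displaceable in $T^*Q\times T^*S^1$. Then $d>0$, see \cite{FS1}.

\begin{corollary}\label{c:mag}
In every compact subinterval of $]0,d[$, the set of energies without a
contractible closed trajectory can be covered by
$O\big(1/(\delta\log\frac1\delta)\big)$ intervals of length $\delta$.
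\end{corollary}

That this set has measure zero is proved in \cite{FS2,Sch}. For results on
every sufficiently low energy level we refer to \cite{ABM}.

\bigskip
\ni
{\bf 3. Cantor sets of aperiodic levels}

\smallskip
\ni
As far as we know, the aperiodic levels constructed so far in displaceable
families are isolated among the regular levels. One may therefore hope to
replace ``almost all'' by ``all but countably many''. This is not possible.
Call a function $\phi\colon\,]0,1[\,\to\mathbb{N}$ {\it subpolynomial}\/ if
$\log\phi(\delta)/\log\delta\to0$ as $\delta\to0$.

\begin{theorem}\label{t:cantor}
Let $n\ge3$, and let $\phi$ be subpolynomial. There exist a linear symplectic
form on the torus $T^{2n-2}$, a $C^\infty$ function $H$ on
$T^{2n-2}\times\RR^2$, an interval of regular values with compact, connected,
displaceable levels, and a Cantor set $\mathcal K$ in this interval, such that
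\begin{itemize}
\item[(i)] for $c\in\mathcal K$, the level $H^{-1}(c)$ carries no closed
characteristic;
\item[(ii)] for arbitrarily small $\delta$, the set $\mathcal K$ contains
$\phi(\delta)$ points at mutual distances $\ge\delta$.
\end{itemize}
The same holds in the exact $4$-manifold $T^*S^1\times\RR^2$, with
``no contractible closed characteristic'' in {\rm (i)}.
\end{theorem}

Replacing $\RR^2$ by a large torus places these examples in the setting of
Theorem~\ref{t:bound}. The irrational torus is the one used by Zehnder
\cite{Z}, whose aperiodic levels fill an interval and are not displaceable.
Trapping an orbit between two invariant sets that rotate in opposite
directions goes back to Wilson \cite{W}, and in the Hamiltonian setting to
Ginzburg \cite{G1} and Herman \cite{He}. Their plugs require the two
rotations to cancel exactly. We replace this identity by an inequality, which
can hold on uncountably many levels at once.

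The two theorems do not meet. We do not know whether $K$ can have positive
dimension, nor whether an example as in Theorem~\ref{t:cantor} exists
in $\RR^{2n}$. The numerical constants in Corollary~\ref{c:log} are not
optimized.

\section{Proofs}

\ni
{\it Proof of Theorem~\ref{t:bound}:}
Let $\Gamma=\omega(\pi_2(M))$. We use an action selector $\sigma$, defined on
smooth functions with compact support in $M\setminus\partial M$. It has the
following properties, see \cite{Sz,O,FS2} for the constructions and
\cite{FGS,U} for (S3) and (S4).
\begin{itemize}
\item[(S1)] $\sigma(F)=\int_0^1F(\gamma)\,dt-\int_{\bar\gamma}\omega$ for a
contractible $1$-periodic orbit $\gamma$ of $F$ and a capping disc
$\bar\gamma$. The orientation convention makes the orbits critical points of
this expression.
\item[(S2)] $\sigma$ is monotone, and
$|\sigma(F)-\sigma(F')|\le\max|F-F'|$.
\item[(S3)] $\sigma(F)>0$ if $F\ge0$ and $F\neq0$.
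\item[(S4)] $\sigma(F)$ is at most the displacement energy of the support
of $F$.
\end{itemize}
By (S2), $\sigma$ extends to continuous functions. Let $Z_T\subset\RR$ be the
set of numbers
\[
T\,H(\gamma)+\int_{\bar\gamma}\omega ,
\]
where $\gamma$ is a contractible $1$-periodic orbit of $-TH$ in $H^{-1}(I)$
and $\bar\gamma$ is any capping. This set is closed and $\Gamma$-invariant.

\smallskip
\ni
{\bf Step 1.} {\it A monotone function that maps $K_T$ into the spectrum.}
The set $K_T$ is open in $I$, since closed orbits of bounded period on regular
levels form a compact set. We may assume that it is not empty. Choose
$a_0\in K_T$ within $\delta$ of $\inf K_T$. For $c\in[a_0,b]$ define
\[
F_c=T\,\big(c-\max(H,a_0)\big)_+,\qquad
f(c)=\sigma(F_c),\qquad g(c)=T(c-a_0)-f(c).
\]
By (S2) and (S4), $f$ and $g$ are non-decreasing and $T$-Lipschitz, they
vanish at $a_0$, and $f\le e$. We claim that
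\begin{equation}\label{e:spec}
g(c)\in Z:=\Gamma\cup(Z_T-Ta_0)\qquad\text{for all } c\in K_T\cap[a_0,b].
\end{equation}

Let $c>a_0$. Approximate $F_c$ uniformly by smooth functions $\chi_j\circ H$.
Here $\chi_j$ vanishes on $[c,\infty[$, is constant on $]-\infty,a_0]$, has
slope in $[-T,0]$, and has slope $-T$ on $[a_0+1/j,\,c-1/j]$. Since $a_0$ and
$c$ lie in the open set $K_T$, for large $j$ there is no non-constant
contractible $1$-periodic orbit in the two transition zones. Up to errors
that tend to zero, the actions of $\chi_j\circ H$ therefore lie in
\[
\Gamma,\qquad T(c-a_0)+\Gamma,\qquad\text{or}\qquad Tc-Z_T .
\]
These sets are closed, so $f(c)$ lies in one of them by (S1). The first is
excluded because $0<f(c)\le e<\lambda$. The other two give \eqref{e:spec}.

Let $N=N_\delta(K_T)\cap[a_0,b]$. Since $f'+g'=T$ almost everywhere,
\begin{equation}\label{e:meas}
T\,|N|\ \le\ e+|g(N)| .
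\end{equation}
By \eqref{e:spec}, every point of $g(N)$ is within $2T\delta$ of
$Z\cap[0,T(b-a)]$.

\smallskip
\ni
{\bf Step 2.} {\it Covering the spectrum.}
Put $P=TL_T$ and $\psi=\varphi^{-T}$. Below, $C$ denotes constants independent
of $T$ and $\delta$. In a fixed finite Darboux atlas,
\[
\|D^k\psi\|\le CP^{2k-1}\quad\text{on } H^{-1}(I'),\qquad 1\le k\le 4n .
\]
This follows by induction on $k$, for all times in $[-T,0]$. The $k$-th
variational equation is linear with propagator bounded by $CL_T$. Its
inhomogeneous term is a sum of products of at least two lower derivatives, of
total order $k$.

Cover the initial points of the orbits defining $Z_T$ by at most $CP^{8n}$
coordinate balls of radius $P^{-4}/C$ centred at such points. Each ball and
its image under $\psi$ lie in one convex Darboux chart. For $z$ in such a
ball, close the orbit segment from $z$ to $\psi(z)$ by a straight segment.
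Cap the resulting loop by a disc $D_z$ depending continuously on $z$, and set
\[
u(z)=TH(z)+\int_{D_z}\omega .
\]
The variation along the orbit segment cancels $T\,dH$. What remains is
\[
du_z(v)=\pm\,\omega\Big(\psi(z)-z,\ \tfrac12\big(v+D\psi(z)v\big)\Big).
\]
Hence fixed points of $\psi$ are critical points of $u$, and their critical
values are their elements of $Z_T$ modulo $\Gamma$. After rescaling to the
unit ball, the derivatives of $u$ of orders $1,\dots,4n$ are bounded by $C$.

We now use Yomdin's quantitative Sard theorem \cite{Y}: if a function on the
unit ball of $\RR^m$ has derivatives of orders $1,\dots,k$ bounded by $C$,
then its critical values can be covered by $C'\delta^{-m/k}$ intervals of
length $\delta\le1$, where $C'=C'(C,m,k)$. We take $m=2n$ and $k=4n$. Allowing
for at most $CT$ translates by $\Gamma$, we cover $Z\cap[0,T(b-a)]$ by
$CTP^{8n}\delta^{-1/2}$ intervals of length $\delta$. Thus
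\[
|g(N)|\le C\,T^2P^{8n}\delta^{1/2}.
\]
Since $|N_\delta(K_T)|\le|N|+2\delta$, the theorem follows from
\eqref{e:meas}.
\proofend

\ni
{\it Proof of Corollary~\ref{c:log}:}
Recall that $K\subset K_T$. For $\Lambda'>\Lambda$ take
$T=\log(1/\delta)/(18n\Lambda')$. The second term in Theorem~\ref{t:bound} is
then bounded by a positive power of $\delta$, and the first assertion follows
by letting $\Lambda'\to\Lambda$. If $L_T=O(T^s)$, take $T=\delta^{-\tau}$ with
$\tau=1/(2+18n(1+s))$. This gives $|N_\delta(K)|=O(\delta^\tau)$.
\proofend

\ni
{\it Proof of Corollary~\ref{c:mag}:}
Apply Corollary~\ref{c:log} to $H_1+\frac12p_\theta^2$ on $T^*(Q\times S^1)$.
All positive energies are regular values. A contractible closed orbit has
$p_\theta=0$, so it is a contractible closed orbit of $H_1$ with the same
energy.
\proofend

\ni
{\it Proof of Theorem~\ref{t:cantor}:}
We construct a function $h(x,z)$ of $x\in\RR$ and $z\in\RR^2$, and later take
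$x$ to be a coordinate on the torus. Closed orbits will correspond to critical
points in $x$ of the area enclosed by the plane curve $\{h(x,\cdot)=c\}$. For
$c\in\mathcal K$ this area will be strictly monotone on both sides of $x=0$,
and the curve at $x=0$ will contain rest points.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the variables, and
$A\asymp B$ if also $B\lesssim A$. Let $\eta(x)=\exp(-1/x^2)$, with
$\eta(0)=0$.

\smallskip
\ni
{\bf Step 1.} {\it A kernel.}
For $u\in\RR$ and $\alpha\ge0$ put $R=\sqrt{u^2+\alpha^2}$ and
$\ell=\log(1/R)$. All parameters below are chosen so small that $\ell\ge10$
wherever we use the functions
\[
\Theta(u,\alpha)=\frac{u}{R\,\ell},\qquad
k(u,\alpha)=\partial_u\Theta=\frac1{R\,\ell^2}
+\frac{\alpha^2(\ell-1)}{R^3\ell^2}.
\]
With $\Theta(0,0)=0$, the function $\Theta$ is continuous and strictly
increasing in $u$. Differentiation gives, for $R>0$,
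\begin{equation}\label{e:k}
\begin{gathered}
\frac1{R\ell^2}\le k\le\frac1R,\qquad
|\partial_\alpha\Theta|\le\ell\,k,\qquad
|\partial^\nu\Theta|\lesssim R^{-|\nu|},\\
|\partial_uk|\lesssim\frac{|u|\,k}{R^2},\qquad
|\partial_u^2k|\lesssim\frac k{R^2}.
\end{gathered}
\end{equation}
For fixed $\alpha$, the kernel $k$ is a function of $R$ alone, and
$d\log k/d\log R$ lies in $[-3,-\frac12]$.

For $\alpha,\xi,d>0$ set
\[
\Phi(d)=k(d-\xi,\alpha)-k(d+\xi,\alpha),\qquad
R_\pm^2=(d\pm\xi)^2+\alpha^2 ,
\]
and abbreviate $k_-=k(d-\xi,\alpha)$. Since $R_+^2-R_-^2=4\xi d$, the bound on
the logarithmic derivative yields
\begin{equation}\label{e:Phi}
\Phi(d)\asymp k_-\,\frac{\xi d}{R_+^2}.
\end{equation}
Moreover, there is an absolute constant $C_0\ge1$ with
\begin{equation}\label{e:logPhi}
|\Phi'(d)|\le C_0\Big(\frac1{R_-}+\frac1d\Big)\,\Phi(d).
\end{equation}
Indeed, \eqref{e:k} gives $|\Phi'|\lesssim k_-/R_-$. It also gives
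$|\Phi'|\lesssim\xi k_-/R_-^2$, by the mean value theorem if $\xi\le d$ and by
the bound on $\partial_uk$ if $\xi>d$. If $R_+\le2R_-$, combine the second
estimate with \eqref{e:Phi}. If $R_+>2R_-$, then $\xi d\asymp R_+^2$, and the
first estimate suffices.

\smallskip
\ni
{\bf Step 2.} {\it A Cantor set and a measure.}
We choose $r_1>r_2>\cdots$ inductively, and put
\[
N_j=\phi(r_j),\qquad m_j=\prod_{i\le j}\frac1{9N_i},\qquad
\rho_j=4N_{j+1}r_{j+1}.
\]
Since $\phi$ is subpolynomial, we can make $N_1r_1$ as small as we wish and
arrange that
\begin{equation}\label{e:scales}
m_j\ge r_j^{1/(j+1)},\qquad
\rho_j\le\frac{\eta(r_j/4)}{100\,C_0N_j}.
\end{equation}
In particular, $N_j^2r_j\le1$. Define
\[
\mathcal K^+=\Big\{\sum_j i_jr_j\ \Big|\ -N_j\le i_j\le N_j\Big\},\qquad
\mathcal K=\Big\{\sum_j i_jr_j\ \Big|\ 0\le i_j\le N_j\Big\},
\]
with integer digits $i_j$. Both are Cantor sets, and (ii) holds with
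$\delta=r_j$.

Let $\mu$ be the probability measure on $\mathcal K^+$ for which the digits
are independent and $i_j=i$ has probability $(2N_j+1-i)/(2N_j+1)^2$. Lower
digits are thus more likely. A set obtained by fixing the first $j$ digits has
diameter at most $\rho_j$ and measure at least $m_j$.

Let $s\in\mathcal K^+$ and $\rho_j\le D<\rho_{j-1}$. Then
$D\le4r_j^{1/2}$, and so $\mu([s-D,s+D])\ge(D/4)^{2/(j+1)}$. Hence for every
$\epsilon>0$ and all small $D$, uniformly in $s$,
\begin{equation}\label{e:mass}
\mu([s-D,s+D])\ge D^\epsilon .
\end{equation}
Finally, define
\[
G(v,\alpha)=\int\Theta(v-s,\alpha)\,d\mu(s).
\]

\smallskip
\ni
{\bf Step 3.} {\it The asymmetry of $G$.}
We claim that for $c\in\mathcal K$, $\xi>0$ and $\alpha\ge\eta(\xi)$,
\begin{equation}\label{e:asym}
G_v(c-\xi,\alpha)-G_v(c+\xi,\alpha)\ \gtrsim\
\xi^3\!\!\int_{|s-c|\ge\xi/2}\!\!k\big(|s-c|-\xi,\alpha\big)\,d\mu(s).
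\end{equation}
The left side equals
\[
\int_{s<c}\Phi(c-s)\,d\mu-\int_{s>c}\Phi(s-c)\,d\mu .
\]
Let $E_j$ be the set of points of $\mathcal K^+$ whose first digit different
from that of $c$ is the $j$-th. Let $i\ge0$ be the $j$-th digit of $c$. For
$1\le q\le N_j-i$, pair the part of $E_j$ with $j$-th digit $i+q$ with the
part with $j$-th digit $i-q$. The lower part exists because $i\ge0$. Its
measure is at least $1+1/N_j$ times that of the upper part.

On both parts, $d=|s-c|$ is within $\rho_j$ of $qr_j$. For every $d$ in this
range we have $d\ge r_j/2$ and $R_-\ge\eta(r_j/4)$. Indeed, if
$\xi\ge r_j/4$, then $\alpha\ge\eta(r_j/4)$, and otherwise
$d-\xi\ge r_j/4$. By \eqref{e:logPhi} and \eqref{e:scales}, the values of
$\Phi$ on the two parts differ by a factor of at most $1+1/(4N_j)$. The
integral over the lower part is therefore at least $1+1/(2N_j)$ times the
integral over the upper part. The unpaired parts of $E_j$ lie below $c$ and
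contribute positively. So $E_j$ contributes at least
\[
\frac1{5N_j}\int_{E_j}\Phi(|s-c|)\,d\mu .
\]
If $E_j$ contains a point with $|s-c|\ge\xi/2$, then
$\xi/2\le3N_jr_j\le3/N_j$, and so $1/N_j\ge\xi/6$. At such a point,
\eqref{e:Phi} gives $\Phi\gtrsim\xi^2k_-$. Summing over $j$ proves
\eqref{e:asym}.

\smallskip
\ni
{\bf Step 4.} {\it The hypersurfaces.}
On $\RR^2$ we use the symplectic polar coordinates $y=\pi|z|^2$ and
$t=\arg z/2\pi$. Fix a small $\epsilon_0>0$ and set
\[
\alpha(x,t)=\eta(x)+\epsilon_0\,\eta(\sin2\pi t).
\]
Let $J$ be a small open interval containing $\mathcal K^+$. Let
$\chi\colon\RR\to[0,1]$ be an even cutoff function which equals $1$ on
$[-x_0/2,x_0/2]$ and vanishes outside $]-x_0,x_0[$. The small number $x_0$,
and then a number $B\ge x_0^{-2}$, are chosen in Step 5. For $c\in J$ define
\[
Y(x,t,c)=B(4x_0^2-x^2)+\chi(x)\,G\big(c-x\cos2\pi t,\ \alpha(x,t)\big)
+(1-\chi(x))\,c
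\]
and $\Sigma_c=\{y=Y(x,t,c)\}\subset\RR\times\RR^2$. We have $Y>0$ for
$|x|\le x_0$. For $|x|\ge x_0$ the set $\Sigma_c$ coincides with an ellipsoid.
Since $Y$ is continuous and strictly increasing in $c$, the spheres
$\Sigma_c$ are the levels of a continuous function $h$ on their union. For
$x\ne0$ it is smooth, with $\partial_yh>0$ away from the two poles $z=0$.

We check smoothness at $x=0$. Let $V(\cdot,\alpha)$ be the inverse of
$G(\cdot,\alpha)$. For $|x|<x_0/2$,
\begin{equation}\label{e:h}
h=x\cos2\pi t+V\big(y-B(4x_0^2-x^2),\ \alpha(x,t)\big).
\end{equation}
Let $D$ be the distance from $(v,\alpha)$ to $\mathcal K^+\times\{0\}$. Where
$D>0$ the function $G$ is smooth. By \eqref{e:k} and \eqref{e:mass}, for every
$\epsilon>0$ and small $D$,
\[
|\partial^\nu G|\lesssim D^{-|\nu|},\qquad G_v\gtrsim D^{-1+\epsilon}.
\]
Rescale $v$ and $\alpha$ by $D$ near a given point. The rescaled function has
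bounded derivatives, and its $v$-derivative is $\gtrsim D^\epsilon$. Implicit
differentiation now gives, for $i+j\ge1$ and every $\epsilon>0$,
\[
|\partial_y^j\partial_\alpha^iV|\lesssim D^{1-i-\epsilon}.
\]
Every derivative of $\alpha(x,t)$ is
$\lesssim\alpha^{1-\epsilon}\le D^{1-\epsilon}$. By the chain rule, all
derivatives of positive order of the second term in \eqref{e:h} are
$O(D^{1/2})$ as $D\to0$.

This term is continuous, and the set $\{D=0\}$ lies in the two lines $x=0$,
$t\in\{0,\frac12\}$. So the term is smooth, and its derivatives vanish where
$D=0$. Thus $h$ is smooth. At $x=0$ we have
\begin{equation}\label{e:rest}
\begin{aligned}
&\partial_yh>0 &&\text{where } D>0,\\
&\partial_yh=\partial_th=0,\quad \partial_xh=\pm1 &&\text{where } D=0 .
\end{aligned}
\end{equation}
In particular, $h$ has no critical points.

\smallskip
\ni
{\bf Step 5.} {\it The area function.}
The slice of $\Sigma_c$ at $x$ encloses the area
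$A(x,c)=\int_0^1Y\,dt$. Replacing $t$ by $t+\frac12$ shows that $A$ is even
in $x$. We claim that
\begin{equation}\label{e:area}
\partial_xA(x,c)<0\qquad\text{for } x>0 \text{ and } c\in\mathcal K .
\end{equation}

Let first $0<x\le x_0/2$. We pair $t$ with $t+\frac12$, where
$\cos2\pi t\ge0$, and write $\xi=x\cos2\pi t$. The $x$-derivative of
$G(c-\xi,\alpha)+G(c+\xi,\alpha)$ is
\begin{multline}\label{e:pair}
-\cos2\pi t\,\big(G_v(c-\xi,\alpha)-G_v(c+\xi,\alpha)\big)\\
+\eta'(x)\big(G_\alpha(c-\xi,\alpha)+G_\alpha(c+\xi,\alpha)\big).
\end{multline}
Since $\alpha\ge\eta(x)\ge\eta(\xi)$, the first term is non-positive by
\eqref{e:asym}.

If $\cos2\pi t\le\frac12$, then $\alpha$ is bounded away from zero, and the
second term is $O(\eta'(x))$. If $\cos2\pi t\ge\frac12$, then $\xi\asymp x$.
Using $\ell\le\log(1/\alpha)\le x^{-2}$ and \eqref{e:k}, we bound the second
term by
\[
2x^{-2}\eta'(x)\int k\big(|s-c|-\xi,\alpha\big)\,d\mu(s).
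\]
Since $\eta'$ vanishes to infinite order at $0$, the part of this integral
over $|s-c|\ge\xi/2$ is absorbed by the first term of \eqref{e:pair} when $x$
is small, by \eqref{e:asym}. On the remaining part $k\le2/\xi$, so it
contributes $O(x^{-3}\eta'(x))$.

We can therefore fix $x_0<\frac16$ so small that \eqref{e:pair} is at most $x$
for all $0<x\le x_0/2$, all $t$ and all $c\in\mathcal K$. Then
$\partial_xA\le-2Bx+x<0$ on this range.

For $x_0/2\le x\le x_0$ the terms of $Y$ not involving $B$ have bounded
$x$-derivative, so \eqref{e:area} holds once $B$ is large. For $x\ge x_0$ we
have $\partial_xA=-2Bx$. This proves \eqref{e:area}.

\smallskip
\ni
{\bf Step 6.} {\it The flow.}
On $T^4$, with coordinates $x,\theta_1,\theta_2,\theta_3\in\RR/\ZZ$, take the
symplectic form
\[
dx\wedge d\theta_1+(d\theta_2-\sqrt2\,d\theta_1)\wedge d\theta_3 .
\]
For $n>3$, multiply by standard $2$-tori. The Hamiltonian vector field $X$ of
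the local function $x$ is $\pm(\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2})$,
and no non-zero multiple of $X$ is a lattice vector.

Since $\Sigma_c\subset\{|x|<3x_0\}$, the function $H=h(x,z)$ is defined on an
open subset of $T^{2n-2}\times\RR^2$. After shrinking $J$, extend it to a
smooth proper function which takes values in $J$ only on the given levels.
These levels are diffeomorphic to $T^{2n-3}\times S^2$. Compact subsets of
$T^{2n-2}\times\RR^2$ are displaceable by a cut-off translation of $\RR^2$.

Along the flow of $H$, the coordinate $x$ is constant, $z$ follows the planar
flow of $h(x,\cdot)$, and the torus component has velocity
$(\partial_xh)\,X$. Let $c\in\mathcal K$, and suppose that $H^{-1}(c)$ carries
a closed orbit. Then $z$ is either at rest or periodic.

If $z$ is at rest, then $\partial_xh$ is a non-zero constant along the orbit,
because $dh\neq0$. The torus component does not close up.

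If $z$ is periodic and not at rest, then $x\ne0$. Indeed, by \eqref{e:rest}
the circle $\{h(0,\cdot)=c\}$ contains rest points at $t=0$ and $t=\frac12$.
During one turn of $z$ the torus component is translated by
\[
\Big(\int_0^1\frac{\partial_xh}{\partial_yh}\,dt\Big)X
=-\partial_xA(x,c)\,X .
\]
By \eqref{e:area} this is a non-zero multiple of $X$, so no number of turns
closes the orbit. This proves (i).

In $T^*S^1\times\RR^2$, let $x$ be the fibre coordinate of $T^*S^1$. The same
computation shows that every closed orbit on a level $c\in\mathcal K$ has
non-zero winding number around $S^1$, and hence is not contractible.
\proofend

\end{document}
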